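# A short proof of the Hong–Morimoto theorem on prolongations and invariants of geometric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Morimoto proved that a proper geometric structure of any order on a filtered manifold has a canonical prolongation with an absolute parallelism, and that its invariants are generated by finitely many components of the structure function. We give a short, self-contained proof that covers finite and infinite type. If vertical tangent vectors are given degree −1, the curvature calculus used for Cartan connections applies to forms that are neither horizontal nor equivariant. The prolongation then follows from three short lemmas, and the fundamental identities become one formula. We also correct the list of generators for structures of positive order.

## 1. Introduction

For a proper geometric structure of order $k$, Hong and Morimoto [HM] prove the following. (Numbering refers to the arXiv version.)

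- **A.** Its equivalence problem reduces to that of a canonical absolute parallelism (Theorem 3.1).
- **B.** The structure function of this parallelism satisfies recursive *fundamental identities* (Theorem 4.1).
- **C.** Finitely many components of the structure function, indexed by Spencer cohomology, generate all the others under differentiation (Theorem 5.1).

Statement C is their main result, and A and B are the two steps leading to it. We prove all three. We do not treat their later results on integrability and Cartan connections.

**Previous proofs.** For $k=0$, statement A is due to Singer and Sternberg [SS] in depth one, and to Tanaka [T70] for distributions of constant symbol. The simplest proofs I know are the following.

- Zelenko [Z] uses partial soldering forms and structure functions of tuples of subspaces of quotient spaces.
- Alekseevsky and David [AD] use quasi-gradations, auxiliary $G$-structures with connections, and a case-by-case study of torsion.
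- Hong and Hwang [HH, §§2–5] streamline [AD] and extend it to non-constant symbols.

See also [KST] for supermanifolds. For B and C in full generality I know only the proof in [HM]. It builds an infinite-dimensional universal frame bundle, its structure group, and embeddings between such bundles. It then performs two reductions at each step and expands the Bianchi identity in four cases.

When an invariant normalization condition exists, one can instead construct a Cartan connection [T79, M93]. Čap [Č] does this entirely with Lie algebra valued forms. Such a condition need not exist.

**What is new.** The contribution is the proof. Hong and Morimoto use a "modified degree" to sort components of the structure function. We observe that it comes from an intrinsic filtration of differential forms, which is preserved by $d$, by pull-backs and by vertical flows. This has two consequences.

1. The usual formula for the variation of curvature holds without horizontality or equivariance (Lemma 1).
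2. The only estimate needed on vertical directions follows from one Lie derivative (Lemma 2).

We need no infinite-dimensional structure group, no embeddings and no auxiliary connections. There is one normalization per step, and the first step is the same as the others.

Normalizing by complements is the method of [SS, T70]. Lemma 1 and the use of the Bianchi identity are modelled on the theory of Cartan connections. The trivially extended Spencer complex is mentioned in [HM]. No result from these papers is assumed.

**A correction.** For $k\ge1$, the list of "essential invariants" in [HM] is incomplete, because the given structure need not itself be normalized. Section 6 gives a counterexample. Our theorem adds the missing generators. They are absent if $k=0$ or if the given structure is normalized, and in those cases we obtain exactly the list of [HM].

## 2. Definitions and statement

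Everything may be taken smooth, real analytic or holomorphic. Pull-backs by bundle projections are omitted from the notation.

### 2.1. Algebra

Fix $k\ge0$ and a graded Lie algebra $\mathfrak g=\bigoplus_{p\ge-\mu}\mathfrak g_p$ with finite-dimensional components. Put
$$\mathfrak g_-=\bigoplus_{p<0}\mathfrak g_p,\qquad \mathfrak g^p=\bigoplus_{i\ge p}\mathfrak g_i,\qquad E_\ell=\bigoplus_{p\le \ell}\mathfrak g_p .$$
Write $u=u_-+u_+$ with $u_-\in\mathfrak g_-$ and $u_+\in\mathfrak g^0$.

Let $C^q_m$ be the degree $m$ part of $\operatorname{Hom}(\Lambda^q\mathfrak g_-,\mathfrak g)$, and let $H^q_m$ be the corresponding Lie algebra cohomology. We assume
$$H^0_m=0\quad(m\ge0),\qquad H^1_m=0\quad(m>k).\tag{1}$$
This says that $\mathfrak g$ is transitive and is the prolongation of its truncation $E_k$. We do not assume that $\mathfrak g_{-1}$ generates $\mathfrak g_-$.

For homogeneous $u$ put $|u|=\min(\deg u,-1)$. A map $c:\Lambda^q\mathfrak g\to\mathfrak g$ has **weight** $m$ if
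$$c(u_1,\dots,u_q)\in\mathfrak g_{|u_1|+\dots+|u_q|+m}.$$
We write $c_m$ for the weight $m$ component of an arbitrary $c$.

Let $\partial$ be the Chevalley–Eilenberg differential for the bracket $[u_-,v_-]$ and the action $[u_-,\cdot\,]$. Thus
$$\partial \alpha(u,v)=[u_-,\alpha v]-[v_-,\alpha u]-\alpha[u_-,v_-],$$
$$\partial c(u,v,w)=\sum_{\rm cyc}\big([u_-,c(v,w)]-c([u_-,v_-],w)\big).$$

For $m\ge1$, let $\mathcal C^q_m$ consist of the maps of weight $m$ that vanish when an argument lies in $\mathfrak g^{m-1}$. With $V_m=\mathfrak g_0\oplus\dots\oplus\mathfrak g_{m-2}$,
$$\mathcal C^q_m=\bigoplus_j\Lambda^jV_m^*\otimes C^{q-j}_{m-j},$$
and on the $j$-th summand $\partial$ is $\pm1\otimes\partial$. For $q=2$, the summands $j=0,1,2$ are called **types I, II, III**.

We embed $\mathfrak g_m$ in $\mathcal C^1_m$ by sending $A$ to the map $u\mapsto[A,u_-]$. By (1),
$$\ker(\partial|_{\mathcal C^1_m})=\mathfrak g_m\qquad(m>k).\tag{2}$$

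For each $m\ge1$ choose arbitrary complements $W^2_m$ to $\partial C^1_m$ in $C^2_m$, and $W^1_{m-1}$ to $\partial\mathfrak g_{m-1}$ in $C^1_{m-1}$. Then
$$\mathcal C^2_m=\mathcal W_m\oplus\partial\mathcal C^1_m,\qquad \mathcal W_m:=W^2_m\oplus(V_m^*\otimes W^1_{m-1})\oplus(\Lambda^2V_m^*\otimes\mathfrak g_{m-2}).\tag{3}$$
Only the choices with $m>k$ will affect the prolongation.

### 2.2. The filtration of forms

Let $M$ be a filtered manifold of constant symbol $\mathfrak g_-$. Thus $TM=F^{-\mu}\supset\dots\supset F^{-1}\supset F^0=0$, sections satisfy $[F^p,F^q]\subset F^{p+q}$, and each graded Lie algebra $\operatorname{gr}T_xM$ is isomorphic to $\mathfrak g_-$.

For a submersion $N\to M$ and $p\le-1$, let $T^p\subset TN$ be the preimage of $F^p$. In particular, **vertical vectors lie in $T^{-1}$**. Since $T^p$ is spanned by projectable fields, $[T^p,T^q]\subset T^{p+q}$.

A $\mathfrak g$-valued form $\phi$ on $N$ is $O(m)$ if
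$$\phi(T^{p_1},\dots,T^{p_q})\subset\mathfrak g^{p_1+\dots+p_q+m}\qquad\text{for all }p_i\le-1 .$$
The same definition applies at a single point. A 1-form with values in $\mathfrak g^{m-1}$ is automatically $O(m)$.

The condition $O(m)$ is preserved by pull-back along maps over $M$. Hence it is preserved by Lie derivatives along vertical vector fields.

### 2.3. Proper geometric structures

The following is [HM, Definitions 2.1 and 3.1], written with coframes instead of frames.

An *admissible coframe* on $Q^{-1}=M$ is a filtered isomorphism $\xi:T_xM\to\mathfrak g_-$ that induces an isomorphism of graded Lie algebras.

Suppose admissible coframes on $Q^{\ell-1}$ have been defined. Let $SQ^{\ell-1}$ be the bundle of their classes $[\xi]$ modulo $O(\ell+1)$. It is a principal bundle whose structure algebra contains $\mathfrak g_\ell$. For $\ell=0$ the group consists of the graded automorphisms of $\mathfrak g_-$, acting by $[\xi]\cdot a=[a^{-1}\xi]$. For $\ell\ge1$ it is described in (F2) below.

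Let $\pi:Q^\ell\to Q^{\ell-1}$ be a principal subbundle of $SQ^{\ell-1}$ whose group $G_\ell$ has Lie algebra $\mathfrak g_\ell$. Write $\tilde A$ for the fundamental field of $A\in\mathfrak g_\ell$. An *admissible coframe* at $z=[\eta]\in Q^\ell$ is a linear map $\xi:T_zQ^\ell\to E_\ell$ such that
$$\xi\equiv\eta\circ\pi_*\mod O(\ell+1),\qquad \xi(\tilde A)=A\quad(A\in\mathfrak g_\ell).\tag{4}$$

A **proper structure of order $k$** is such a tower $Q^k\to\dots\to Q^0\to M$. A bare filtered manifold is covered by taking $Q^0=SM$. We write $z_p$ for the image of $z$ in $Q^p$.

Two facts follow from (4) by simultaneous induction on $\ell\ge0$. Let $\xi$ be admissible at $z\in Q^\ell$.

**(F1)** *For $-1\le p<\ell$, the $E_p$-component of $\xi$ is the pull-back of an admissible coframe $\xi^{(p)}$ at $z_p$, whose class is $z_{p+1}$. The map $\xi$ is an isomorphism, and $\xi(T^q)=E_\ell\cap\mathfrak g^q$ for $q\le-1$.*

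Indeed, by (4) the $E_{\ell-1}$-component kills $\ker\pi_*$ and descends to a map congruent to $\eta$ modulo $O(\ell+1)$. This map is admissible by (F2) one level lower, or by definition if $\ell=0$. The rest follows by induction and from $\xi(\tilde A)=A$.

**(F2)** *Put $m=\ell+1$. The admissible coframes at $z$ are the maps $(1+\alpha)\xi$, where $\alpha\in\operatorname{End}E_\ell$ kills $\mathfrak g_\ell$ and has only components of weight $\ge m$. The rule $[\xi]\cdot\alpha=[(1-\alpha)\xi]$ makes $SQ^\ell$ a principal bundle for the vector group $\mathcal C^1_m$.*

The first sentence restates (4). The classes of these coframes are parametrized by $\alpha_m\in\mathcal C^1_m$, where $\alpha$ is extended by zero to $\mathfrak g$. Each such $\alpha$ strictly raises degrees, so a product of two of them has only weights $>m$. This proves the second sentence.

Put $\xi^{(\ell)}=\xi$. For $0\le p\le\ell$ and any admissible coframe $\eta$ at $z_p$, these facts give
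$$\xi\equiv\xi^{(p)}\mod O(p+2),\qquad \xi\equiv\eta\mod O(p+1).\tag{5}$$

An *isomorphism* of structures is a filtered diffeomorphism $f=f_{-1}$ of the bases whose successive lifts
$$f_\ell[\xi]=[\xi\circ(f_{\ell-1})_*^{-1}]$$
map $Q^\ell$ onto $Q'^\ell$. Each lift is equivariant and therefore preserves (4), so the next lift is defined.

The *Pfaff class* at $z\in Q^\ell$ is the set $\{\eta\circ\pi_*:[\eta]=z\}$. Any one member determines it: it is the orbit of that member under the maps $1+\alpha$, with $\alpha\in\operatorname{End}E_{\ell-1}$ having only weights $>\ell$.

### 2.4. The theorem

The curvature of a $\mathfrak g$-valued 1-form $\omega$ is
$$\Omega_\omega(X,Y)=d\omega(X,Y)+[\omega X,\omega Y].$$
For $\ell\ge0$ the admissible coframes form an affine bundle over $Q^\ell$. So each of them extends to a local section $\omega$, which we call an *admissible field*. Put $\hat u=\omega^{-1}(u)$ for $u\in E_\ell$, and $\hat u=0$ for $u\in\mathfrak g^{\ell+1}$. Then $\hat u\in T^{|u|}$. Define $K^\omega(u,v)=\Omega_\omega(\hat u,\hat v)$, so that
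$$K^\omega(u,v)=[u,v]-\omega([\hat u,\hat v])\qquad(u,v\in E_\ell).\tag{6}$$

For a projective limit $Q^\infty$ we use the usual conventions. Tangent spaces are projective limits. Functions, scalar forms and maps to finite-dimensional manifolds are smooth if they locally come from a finite level.

**Theorem.** *Let $Q^k$ be a proper structure.*

**(A)** *For $m>k$, the sets*
$$Q^m=\{[\omega_z]\in SQ^{m-1}:\ K^\omega_m(z)\in\mathcal W_m\}$$
*are well defined and are principal subbundles with group $\mathfrak g_m$. Their limit $Q^\infty$ carries a canonical absolute parallelism $\theta$ with values in $\prod_p\mathfrak g_p$. If $\dim\mathfrak g<\infty$, then $Q^\infty$ is a manifold of dimension $\dim\mathfrak g$.*

*For $k\le\ell\le\infty$, every isomorphism $Q^k\to Q'^k$ lifts uniquely to an isomorphism $Q^\ell\to Q'^\ell$. The lift preserves the Pfaff class if $\ell<\infty$, and $\theta$ if $\ell=\infty$. Conversely, if $G_0,\dots,G_k$ are connected, every diffeomorphism with this property is such a lift.*

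**(B)** *On $Q^\infty$ put $\hat u=\theta^{-1}(u)$ and $D_uf=df(\hat u)$. Let $\gamma(u,v)=-d\theta(\hat u,\hat v)$ be the structure function, and put $K=[\,,]-\gamma$. Then $K_m=0$ for $m\le0$. For $m\ge1$, $K_m$ is a function $Q^m\to\mathcal C^2_m$, with values in $\mathcal W_m$ if $m>k$, and*
$$\partial K_m(u,v,w)=\sum_{\rm cyc}\Big\{\sum_{i=1}^{m-1}K_{m-\min(i,\,-1-|u|-|v|)}\big(\gamma_i(u,v),w\big)-D_uK_{m+|u|}(v,w)-\big[u_+,K_{m-1-\deg u}(v,w)\big]\Big\}.\tag{7}$$
*Only weights $<m$ occur on the right. The formula for $\partial K_m^{\rm I}$ involves only types I and II. The formula for $\partial K^{\rm III}_m$ involves only types II and III.*

**(C)** *Let $\Delta_m$ be the component of $K_m$ in $\partial\mathcal C^1_m$ under (3). The list*
$$K^{\rm I}_m\ \ (H^2_m\ne0),\qquad K^{\rm II}_m\ \ (H^1_{m-1}\ne0),\qquad \Delta_1,\dots,\Delta_k\tag{8}$$
*is finite, and it is a fundamental system of invariants. That is, every scalar component of every $D_{u_1}\cdots D_{u_r}\gamma$, $r\ge0$, is a polynomial in the components of (8) and their iterated derivatives. These polynomials depend only on $\mathfrak g$, $k$ and the chosen complements.*

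## 3. Three lemmas

**Lemma 1.** *Let $\omega=O(0)$ and $\phi=O(m)$ be 1-forms, with $m\ge1$. For sections $X$ of $T^p$ and $Y$ of $T^q$,*
$$(\Omega_{\omega+\phi}-\Omega_\omega)(X,Y)\equiv[\omega X,\phi Y]-[\omega Y,\phi X]-\phi([X,Y])\mod\mathfrak g^{p+q+m+1}.$$
*In particular, $\Omega_{\omega+\phi}-\Omega_\omega$ is $O(m+1)$ at each point where $\phi$ is $O(m+1)$.*

*Proof.* The omitted terms are $X(\phi Y)\in\mathfrak g^{q+m}$, $-Y(\phi X)\in\mathfrak g^{p+m}$ and $[\phi X,\phi Y]\in\mathfrak g^{p+q+2m}$. They lie in $\mathfrak g^{p+q+m+1}$ because $p,q\le-1$ and $m\ge1$. ∎

**Lemma 2.** *For every admissible field $\omega$ on $Q^\ell$ and homogeneous $u,v$,*
$$K^\omega(u,v)\in\mathfrak g^{\deg u+|v|+1}.\tag{9}$$
*Consequently $K^\omega_m=0$ for $m\le0$, and $K^\omega_m\in\mathcal C^2_m$ for $m\ge1$.*

*Proof.* Let $p=\deg u$ and $q=\deg v$. We may assume $p,q\le\ell$.

Suppose $p\ge0$, and take an admissible field $\eta$ on $Q^p$. Modulo $O(p+1)$, the element $\exp(tu)\in G_p$ acts on coframes by $e^{-t\operatorname{ad}u}$. For $p=0$ this is the definition. For $p\ge1$ it follows from (F2), since $[u,\xi_+]$ and $[u,[u,\xi]]$ are $O(p+1)$. So (4) gives $R_{\exp tu}^*\eta\equiv e^{-t\operatorname{ad}u}\eta$, and differentiating,
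$$L_{\tilde u}\eta+[u,\eta]=O(p+1).$$
By (F1), $\hat u$ projects to $\tilde u$. In particular it is vertical, so $L_{\hat u}$ preserves $O(p+1)$. By (5), $\omega\equiv\eta$ modulo $O(p+1)$. Since $\omega(\hat u)=u$ is constant, Cartan's formula gives
$$\Omega_\omega(\hat u,\cdot)=L_{\hat u}\omega+[u,\omega]=O(p+1).$$
Evaluating on $\hat v\in T^{|v|}$ proves (9). The case $p<0\le q$ follows by exchanging $u$ and $v$.

Suppose $p,q<0$. The bracket $T^p\times T^q\to T^{p+q}/T^{p+q+1}$ is tensorial, and on projectable fields it is the bracket of $\operatorname{gr}TM$. The coframe $\omega_z^{(-1)}$ identifies this with the bracket of $\mathfrak g_-$. Hence $\omega([\hat u,\hat v])\equiv[u,v]$ modulo $\mathfrak g^{p+q+1}$, and (6) gives (9).

Finally, (9) says that $K^\omega_m(u,\cdot)=0$ unless $m\ge\deg u-|u|+1$. This gives the last two assertions. ∎

**Lemma 3.** *If $\omega$ and $\omega'=(1+\alpha)\omega$ are admissible fields on $Q^{m-1}$, $m\ge1$, then*
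$$K^{\omega'}_m=K^\omega_m+\partial\alpha_m .$$

*Proof.* Let $u,v\in E_{m-1}$ be homogeneous, and compute modulo $\mathfrak g^{|u|+|v|+m+1}$. Apply Lemma 1 to $\phi=\alpha\omega$ and the fields $\hat u,\hat v$ of $\omega$:
$$K^{\omega'}(u+\alpha u,v+\alpha v)-K^\omega(u,v)\equiv[u,\alpha v]-[v,\alpha u]-\alpha\,\omega([\hat u,\hat v]).$$
We have $\alpha u\in\mathfrak g^{|u|+m}$ and $\alpha v\in\mathfrak g^{|v|+m}$. By (9), the first term on the left is therefore congruent to $K^{\omega'}(u,v)$.

On the right, $[u_+,\alpha v]\equiv[v_+,\alpha u]\equiv0$. By (6) and (9), $\omega([\hat u,\hat v])-[u_-,v_-]$ lies in $\mathfrak g^{|u|+|v|+1}$. As $|u|+|v|+1\le-1$, its image under $\alpha$ is congruent to $0$. So the right side is congruent to $\partial\alpha_m(u,v)$. ∎

## 4. Proof of (A)

**The tower.** Suppose $Q^{m-1}$ has been constructed, $m\ge1$. By Lemmas 2 and 3, $[\omega_z]\mapsto K^\omega_m(z)$ is a well-defined smooth function
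$$\mathsf K_m:SQ^{m-1}\to\mathcal C^2_m,\qquad \mathsf K_m(y\cdot\alpha)=\mathsf K_m(y)-\partial\alpha .$$
Let $m>k$. By (3), each fibre of $Q^m=\mathsf K_m^{-1}(\mathcal W_m)$ is exactly one orbit of $\ker\partial$, and $\ker\partial=\mathfrak g_m$ by (2). A linear right inverse of $\partial:\mathcal C^1_m\to\partial\mathcal C^1_m$ corrects any local section of $SQ^{m-1}$ to a local section of $Q^m$. So $Q^m$ is a principal $\mathfrak g_m$-subbundle. It is a proper structure of order $m$, and the induction continues.

If $\dim\mathfrak g<\infty$, the tower stabilizes at a manifold of dimension $\dim\mathfrak g$.

**The parallelism.** Let $z=(z_\ell)\in Q^\infty$ and $p\ge0$. An $O(\ell+1)$ 1-form takes values in $\mathfrak g^{\ell+1-\mu}$. So by (5), all admissible coframes at all $z_\ell$ with $\ell\ge p+\mu$ have the same $E_p$-component. These components define $\theta$.

The form $\theta$ is smooth, since locally its $E_p$-component is that of an admissible field on $Q^{p+\mu}$. By (F1):

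> $(*)$ The $E_p$-component of $\theta_z$ is the pull-back of an admissible coframe $\theta_z^{(p)}$ at $z_p$, whose class is $z_{p+1}$.

Thus $\theta_z$ is the projective limit of the isomorphisms $\theta_z^{(p)}$, and so is an isomorphism.

**Lifting.** An isomorphism preserves admissible fields and their curvature. So its next lift preserves $\mathsf K_m$ and maps $Q^m$ onto $Q'^m$. By induction it lifts to all levels, preserving the Pfaff classes and $\theta$. The lifts are unique by the definition of an isomorphism.

**The converse.** Assume the groups are connected. We show by induction on $\ell\ge0$ that a diffeomorphism $\Phi:Q^\ell\to Q'^\ell$ preserving the Pfaff class is an isomorphism.

Members of the Pfaff class have kernel $\ker\pi_*$, and the fibres of $\pi$ are connected. So $\Phi$ covers a diffeomorphism $\Psi:Q^{\ell-1}\to Q'^{\ell-1}$. The hypothesis now reads
$$\Phi[\eta]=[\eta\circ\Psi_*^{-1}].$$
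In particular, at every point $\Psi$ carries some admissible coframe to an admissible coframe.

If $\ell=0$, this shows that $\Psi$ is filtered. If $\ell>0$, take $E_{\ell-2}$-components. By (F1), $\Psi$ carries a member of the Pfaff class to a member of the Pfaff class. Hence it preserves that class, and it is an isomorphism by induction. In both cases $\Phi$ is the lift of $\Psi$.

Finally, let $\Phi:Q^\infty\to Q'^\infty$ be a diffeomorphism preserving $\theta$, and let $p\ge k$. The fibres of $Q^\infty\to Q^p$ are limits of towers of affine bundles, so they are connected. By $(*)$, their tangent spaces are the kernels of the $E_p$-component of $\theta$. So $\Phi$ covers a diffeomorphism $\Phi_p:Q^p\to Q'^p$.

This map carries $\theta_z^{(p)}$ to $\theta'^{(p)}_{\Phi(z)}$. As above, it preserves the Pfaff class and is therefore an isomorphism. The maps $\Phi_p$ are compatible, so $\Phi$ is the lift of $\Phi_k$. ∎

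## 5. Proofs of (B) and (C)

**Comparison with finite levels.** Note that $K(u,v)=\Omega_\theta(\hat u,\hat v)$. Fix $z\in Q^\infty$ and $m\ge1$, and extend $\theta^{(m-1)}_z$ to an admissible field $\omega$ on $Q^{m-1}$.

By $(*)$ and (F2), $\theta-\omega$ is $O(m)$ near $z$ and $O(m+1)$ at $z$. Modulo $O(m+1)$, the form $\Omega_\theta$ involves only finitely many components of $\theta$, so Lemma 1 applies. It gives $\Omega_\theta\equiv\Omega_\omega$ modulo $O(m+1)$ at $z$. Moreover, $\theta_z^{-1}(u)$ projects to the vector $\hat u$ of $\omega$. Therefore
$$K_j(z)=K_j^\omega(z_{m-1})\quad(j\le m),\qquad\text{and in particular}\qquad K_m(z)=\mathsf K_m(z_m).\tag{10}$$
This proves the assertions of (B) preceding (7). Since $m$ is arbitrary, it also shows that $K$ satisfies (9).

**The identity.** By $(*)$, each smooth scalar form on $Q^\infty$ is locally a finite combination of products of components of $\theta$. So the usual calculus of coframes applies. The Bianchi identity $d\Omega_\theta+[\theta,\Omega_\theta]=0$, evaluated on $\hat u,\hat v,\hat w$, reads
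$$\sum_{\rm cyc}\big\{D_uK(v,w)+[u,K(v,w)]-K(\gamma(u,v),w)\big\}=0 .$$
Since $K$ has only positive weights, $\gamma=\sum_{i\ge0}\gamma_i$ with $\gamma_0(u,v)=[u_-,v_-]$. Hence
$$\partial K(u,v,w)=\sum_{\rm cyc}\Big\{\sum_{i\ge1}K(\gamma_i(u,v),w)-D_uK(v,w)-[u_+,K(v,w)]\Big\}.$$

Take the component of degree $|u|+|v|+|w|+m$. The element $x=\gamma_i(u,v)$ has degree $|u|+|v|+i$. By (9), it contributes only if $i\le m-1$. Also
$$|x|=|u|+|v|+\min(i,\,-1-|u|-|v|).$$
This gives (7). All weights on the right are $<m$, because this minimum is at least $1$, because $|u|\le-1$, and because $u_+=0$ unless $\deg u\ge0$.

If $u,v,w\in\mathfrak g_-$, every occurrence of $K$ or $\gamma$ has an argument in $\mathfrak g_-$, so type III does not occur. If $u,v\in\mathfrak g^0$, then $\gamma(u,v)\in\mathfrak g^0$ by (9). Every occurrence then has an argument in $\mathfrak g^0$, so type I does not occur. This proves (B).

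**Generation.** We have $K_m-\Delta_m\in\mathcal W_m$ and $\partial(K_m-\Delta_m)=\partial K_m$. Also $\Delta_m=0$ for $m>k$. The operator $\partial$ keeps the three types separate, and on $\mathcal W_m$ it is injective

- in type I, if $H^2_m=0$;
- in type II, if $H^1_{m-1}=0$;
- in type III, always, by (1).

So $K_m$ is a fixed linear function of $\partial K_m$ and the weight $m$ members of (8). By (7), $\partial K_m$ is a fixed polynomial in $K_1,\dots,K_{m-1}$ and their first derivatives. Induction on $m$ and the Leibniz rule give the required polynomials.

**Finiteness.** It remains to show that $\bigoplus_mH^q_m$ is finite-dimensional. This is Morimoto's finitude theorem [M88]. We include the standard Noetherian argument.

Let $U$ be the enveloping algebra of $\mathfrak g_-$, acting on $P=\bigoplus_p\mathfrak g_p^*$. For $p\ge0$, dualizing $H^0_p=0$ gives
$$\mathfrak g_p^*=\sum_{i<0}\mathfrak g_i\cdot\mathfrak g_{p+i}^*.$$
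So $P$ is generated by the finite-dimensional space $\mathfrak g_-^*$.

The ring $U$ is Noetherian, by the Poincaré–Birkhoff–Witt and Hilbert basis theorems. Hence $P$ has a resolution by free modules of finite rank, and the homology $H_q(\mathfrak g_-,P)$ is finite-dimensional. The complex $\Lambda^\bullet\mathfrak g_-\otimes P$ computing this homology is the graded dual of $\bigoplus_mC^\bullet_m$. Thus $H_q(\mathfrak g_-,P)=\bigoplus_m(H^q_m)^*$, which proves (C). ∎

## 6. Comparison with the statements of Hong and Morimoto

**The objects are the same.** The frames of [HM] are the inverses of our admissible coframes. An endomorphism of $E_\ell$ raises degrees by at least $\ell+2$ exactly when all its weights are at least $\ell+2$. So $SQ^\ell$ is their bundle $\mathscr S^{(\ell+1)}Q^{(\ell)}$. Weight is their modified degree, and their $\kappa,\tau,\sigma$ are the parts of $\gamma$ of types I, II, III.

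They define $\gamma_{[m]}$ on $SQ^{m-1}$ through the canonical form of the completed universal frame bundle. By construction, that form satisfies $(*)$ for $p=m-1$. So the proof of (10) applies to its $E_{m-1}$-component. It shows that, on $E_{m-1}$, their $\gamma_{[m]}$ is the weight $m$ part of the bracket minus $\mathsf K_m$.

That part of the bracket vanishes on $\Lambda^2\mathfrak g_-$ and on $V_m\otimes\mathfrak g_-$. Hence the normalization in [HM, Proposition 3.3] is ours, and $Q^m=\mathscr S^{(m)}_WQ^{(k)}$.

Thus (A) is their Theorem 3.1. The four cases of their Theorem 4.1 correspond to (7) with zero, one, two or three arguments in $\mathfrak g^0$.

Suppose $\ell\ge k$ and $H^1_r=H^2_{r+1}=0$ for all $r\ge\ell$, which they call quasi-involutivity. Then every member of (8) has weight at most $\ell$. This gives the first assertion of their Theorem 5.1. Its second assertion is (C) without $\Delta_1,\dots,\Delta_k$.

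**The terms $\Delta_m$ cannot be omitted.** Take $k=1$, $\mathfrak g_{-1}=\mathbb R^2$, $\mathfrak g_0=\mathfrak{gl}_2(\mathbb R)$, and all other $\mathfrak g_p=0$. Let $Q^0$ be the oriented frame bundle of $\mathbb R^2$.

For a linear connection, the sum of the soldering form and the connection form is an admissible field on $Q^0$. It defines a proper structure $Q^1\cong Q^0$ with trivial $G_1$, and $\theta$ is this field. Here $K^{\rm II}=K^{\rm III}=0$, while $K_1^{\rm I}$ is the torsion and $K_2^{\rm I}$ is the curvature.

Every skew bilinear map is the skew-symmetrization of a bilinear map, so $H^2_1=0$. The torsion is therefore missing from the list in [HM].

Now compare the standard connection with the connection for which $\partial_x$ and $e^x\partial_y$ are parallel. Both have zero curvature, so all invariants in that list agree. But the second connection has nonzero torsion, since $[\partial_x,e^x\partial_y]=e^x\partial_y$. In (8), this torsion is $\Delta_1$.
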